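# A short proof of the existence of large capillary-gravity waves for Darcy flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Q. Nguyen proved that a traveling surface pressure generates a connected set of periodic capillary-gravity waves for Darcy flow, along which the slope is unbounded or the surface approaches the bottom. We give a short proof of the full theorem. In the fluid domain we use only the Lax–Milgram lemma. The proof needs no boundary regularity theory, no Dahlberg–Kenig theorem, no solvability theory for the capillary equation, and no degree theory.

## 1. Introduction

### The theorem

Let $d\in\{1,2\}$ and $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. Let $b\in(0,\infty]$ be the depth, with $1/b=0$ if $b=\infty$. A surface $\eta>-b$ bounds the fluid domain
$$\Omega_\eta=\{(x,y)\in\mathbb T^d\times\mathbb R:\ -b<y<\eta(x)\}.$$
Given $f\in H^{1/2}(\mathbb T^d)$, let $q$ be the harmonic function in $\Omega_\eta$ with $\nabla q\in L^2$, with trace $f$ on the surface, and with $\partial_yq=0$ on the bottom if $b<\infty$. The Dirichlet-to-Neumann operator is $G[\eta]f=\nabla q\cdot(-\nabla\eta,1)|_{y=\eta}$. As usual, and as in [N, §2.1], this normal trace is defined by Green's formula. Thus $G[\eta]f=m$ means that $f$ is the trace of a function $q$ with $\nabla q\in L^2(\Omega_\eta)$ and
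$$\int_{\Omega_\eta}\nabla q\cdot\nabla w=\int_{\mathbb T^d}m(x)\,w(x,\eta(x))\,dx\qquad\text{whenever }\nabla w\in L^2(\Omega_\eta).\tag{1}$$

Waves of speed $\gamma$ driven by a pressure $\kappa\varphi(x-\gamma te_1)$ satisfy
$$\gamma\,\partial_1\eta=G[\eta]\big(\sigma H(\eta)+g\eta+\kappa\varphi\big),\qquad H(\eta)=-\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}.\tag{2}$$
Fix $\sigma,g>0$, $\gamma\in\mathbb R$, $\alpha\in(0,1)$, and a nonzero $\varphi\in C^{1,\alpha}(\mathbb T^d)$ of mean zero. A *solution* is a pair $(\eta,\kappa)\in C^{3,\alpha}(\mathbb T^d)\times\mathbb R$ satisfying (2), $\int\eta=0$ and $\min\eta>-b$.

**Theorem** (Nguyen [N, Theorem 1.1]).

**I.** *There are $\varepsilon,\delta>0$, depending only on $(\sigma,g,\gamma,d,b,\alpha)$, such that for $|\kappa|\,\|\varphi\|_{C^{1,\alpha}}<\varepsilon$ there is exactly one solution $(\eta,\kappa)$ with $\|\eta\|_{C^{3,\alpha}}<\delta$. These solutions form a Lipschitz curve through $(0,0)$, parametrized by $\kappa$.*

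**II.** *Let $\mathcal C$ be the connected component of the set of solutions that contains this curve. Then $\sup_{\mathcal C}\|\eta\|_{C^1}=\infty$, or else $b<\infty$ and $\inf_{\mathcal C}\min(\eta+b)=0$.*

**III.** *If $\varphi\in C^{k-2,\mu}$ with $k\ge3$ and $\mu\in(0,1)$, then every solution has $\eta\in C^{k,\mu}$.*

In [N] the range in Part I is written $|\kappa|<\varepsilon$. Only the product $\kappa\varphi$ enters (2), so a normalization of $\varphi$ is understood there; see [N, Proposition 4.1].

### Previous work

Nguyen and Tice [NT] constructed small traveling waves for Darcy flow. The theorem above gave the first large ones. Without surface tension, Brownfield and Nguyen [BN] later constructed large slowly traveling waves, and Nguyen and Stevenson [NS] carried out global continuation for two-dimensional fluids of finite depth. Banihashemi and Nguyen [BaN] extended the method of [BN] to Stokes and Navier–Stokes flow. These papers do not reprove the theorem, and the proof in [N] is the only one I know of.

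### What is new

The contribution of this paper is the proof. All three parts come from a single fixed point map, and the main technical components of [N] are removed as follows.

| In [N] | Here |
|---|---|
| Invertibility, linearization and contraction estimates for $G[\eta]$ in Hölder spaces, by boundary Schauder theory | Lax–Milgram and translation invariance, for both depths at once |
| Global inversion of the nonlinear operator $\sigma H+g$, by a Bernstein gradient bound and quasilinear theory | Inversion of a linear operator on the torus |
| A separate contraction argument for Part I, with Fourier multipliers on Hölder spaces | The ordinary implicit function theorem |
| The Dahlberg–Kenig theorem [DK] on Lipschitz domains | The embedding $H^{1/2}\subset L^4$ and a local energy estimate |
| A degree-theoretic global implicit function theorem | One application of Schauder's fixed point theorem |

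The main observation is that the fluid contributes a term of order zero to an equation of order two. We can therefore afford to lose $3/2$ derivatives in estimating it, and an estimate that weak follows from symmetry and energy alone.

As a by-product, Part II is obtained separately for $\kappa\ge0$ and for $\kappa\le0$. We do not treat the side results of [N] on $d\ge3$ and on the limit $\sigma\to0$, which are not part of the theorem.

From [N] we keep the use of $G[\eta]^{-1}\partial_1\eta$, the standard flattening, the energy identity in Lemma 2, and the idea of bounding $\kappa$ through a weak norm. No result of [N] is assumed. Freezing coefficients is classical [GT, Chapter 11] and is also used in [NS]. Obtaining regularity from translations is in the spirit of Angenent's parameter trick [A]. The local energy estimate is Widman's hole filling [W]. The last step combines Schaefer's radial retraction with Granas's use of a Urysohn function (see [GD]). It is a version of Browder's continuation theorem, which Solan and Solan [SS] proved without degree theory in finite dimensions.

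### Notation and tools

Function spaces are over $\mathbb T^d$ unless indicated. For $s=k+\theta$ with $0\le\theta<1$ we write $C^s=C^{k,\theta}$, where $C^{k,0}=C^k$. Besides basic functional analysis and the Sobolev, trace, Poincaré and interpolation inequalities, we use three textbook results.

**(S) Linear Schauder theory on the torus** ([GT, Chapter 6], [K, Chapter 4]). Let $t>0$ be a noninteger, and let $(c_{ij})\in C^t$ be symmetric with $(c_{ij})\ge\lambda I$, $\lambda>0$. Then $-c_{ij}\partial_{ij}+g$ is injective on $C^2$ and is an isomorphism $C^{t+2}\to C^t$. The norm of its inverse is bounded in terms of $t,g,\lambda$ and $\|c_{ij}\|_{C^t}$.

**(M) Morrey's lemma** [GT, Theorem 7.19]. If $0<\beta<1$ and $\int_{B_r}|\nabla u|^2\le K^2r^{2\beta}$ for all discs $B_r\subset\mathbb T^2$ of radius $r\le1$, then $[u]_{C^\beta}\le C_\beta K$.

**(F) Schauder's fixed point theorem** [GT, Corollary 11.2]. A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is precompact.

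We also use the chain rule in the following form.

**(C)** Let $Y_1,Y_2$ be Banach spaces and let $O\subset Y_1$ be open and convex. Let $\Phi:O\to Y_2$ be smooth, with each $D^j\Phi$, $j\ge0$, bounded. Then $u\mapsto\Phi\circ u$ is continuously differentiable from $C^r(\mathbb T^d;O)$ to $C^r(\mathbb T^d;Y_2)$, and it is bounded on bounded sets.

Indeed, each $D^j\Phi$ is Lipschitz, so the chain rule bounds $\|D^j\Phi\circ u\|_{C^r}$ in terms of $\|u\|_{C^r}$. Taylor's formula with integral remainder then gives, in $C^r$ norms,
$$\Phi(u+w)-\Phi(u)-D\Phi(u)w=O(\|w\|^2),\qquad D\Phi(u+w)-D\Phi(u)=O(\|w\|).$$

## 2. The fluid term

The set $U=\{\eta\in C^1:\min\eta>-b\}$ is the increasing union of the open convex sets
$$U_R=\{\eta\in C^1:\ \|\eta\|_{C^1}<R,\ \min(1+\eta/b)>1/R\},\qquad R>1.$$

Let $V$ be the space of functions $v$ on the flat domain $\Omega_0$ such that $\nabla v\in L^2$ and $\operatorname{tr}v=v(\cdot,0)$ has mean zero. By the Poincaré and trace inequalities on bounded layers, $V$ is a Hilbert space for $(v,w)_V=\int\nabla v\cdot\nabla w$, and $\operatorname{tr}:V\to H^{1/2}$ is bounded.

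For $\eta\in U$, the substitution $y=z+(1+z/b)\eta(x)$ maps $\Omega_0$ onto $\Omega_\eta$ with Jacobian $J=1+\eta/b$. It turns the gradient into
$$\nabla^\eta v=\big(\nabla_xv-J^{-1}(1+z/b)\,\partial_zv\,\nabla\eta,\ \ J^{-1}\partial_zv\big).$$
Define bounded linear operators $A(\eta):V\to V$ and $\ell:C^1\to V$ by
$$(A(\eta)v,w)_V=\int_{\Omega_0}J\,\nabla^\eta v\cdot\nabla^\eta w,\qquad(\ell u,w)_V=\int_{\mathbb T^d}\partial_1u\,\operatorname{tr}w .$$
Note that $0\le1+z/b\le1$. For $\eta\in U_R$, the triangular matrix taking $\nabla v$ to $\nabla^\eta v$ and its inverse are therefore bounded in terms of $R$ and $b$. Hence $A(\eta)\ge c_RI$ with $c_R>0$, and by Lax–Milgram we can define
$$P(\eta)=\operatorname{tr}A(\eta)^{-1}\ell\eta .$$

**Lemma 1.** *The map $P:U\to H^{1/2}$ is smooth and commutes with translations. Each $D^jP$, $j\ge0$, is bounded on each $U_R$. The solutions are exactly the pairs $(\eta,\kappa)\in(U\cap C^{3+\alpha})\times\mathbb R$ with*
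$$\sigma H(\eta)+g\eta=\gamma P(\eta)-\kappa\varphi.\tag{3}$$

*Proof.* The coefficients of $A(\eta)$ are polynomials in $\nabla\eta$, $J$, $J^{-1}$ and $1+z/b$. Inversion in a Banach algebra is smooth, with derivatives bounded in terms of the norm of the inverse. Applying this to $J\in C^0$ and to $A(\eta)$ gives the smoothness and the bounds. The whole construction is invariant under translations in $x$.

Let $f$ have mean zero, and take $m=\gamma\partial_1\eta$ in (1). Constant test functions impose no condition, since $\int\partial_1\eta=0$. After the substitution, $G[\eta]f=\gamma\partial_1\eta$ therefore says that $f=\operatorname{tr}v$ with $A(\eta)v=\gamma\ell\eta$. That is, $f=\gamma P(\eta)$.

Since $H(\eta)$ and $\varphi$ have mean zero, (2) and (3) are thus equivalent when $\int\eta=0$. Finally, integrating (3) shows that (3) forces $\int\eta=0$. ∎

**Lemma 2** (no unforced waves at any speed). *Let $c\in\mathbb R$.*

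*(a) If $\eta\in U\cap C^2$ and $\sigma H(\eta)+g\eta=cP(\eta)$, then $\eta=0$.*

*(b) If $u\in C^2$ and $-\sigma\Delta u+gu=c\,DP(0)u$, then $u=0$.*

*Proof.* (a) Multiply by $\partial_1\eta$ and integrate:
$$c\,\big(\ell\eta,A(\eta)^{-1}\ell\eta\big)_V=\int\partial_1\Big(\sigma\sqrt{1+|\nabla\eta|^2}+\tfrac g2\eta^2\Big)=0.$$
By positivity $c\,\ell\eta=0$, so $\sigma H(\eta)+g\eta=0$. Multiplying this by $\eta$ and integrating gives $\eta=0$.

(b) We have $DP(0)u=\operatorname{tr}\ell u$, because $A(0)=I$. Multiplying by $\partial_1u$ gives $c\|\ell u\|_V^2=0$, so $-\sigma\Delta u+gu=0$ and $u=0$. ∎

The next lemma replaces all regularity theory in the fluid domain.

**Lemma 3.** *(a) If $0<t<\frac12$ and $\eta\in U_R\cap C^2$, then $\|P(\eta)\|_{C^t}\le C_{R,t}(1+\|\eta\|_{C^2})$.*

*(b) If $0<t<s-\frac32$, then $P:U\cap C^s\to C^t$ is continuously differentiable, and it is bounded on $C^s$-bounded subsets of each $U_R$.*

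*Proof.* Write $f^\sharp(h)=f(\cdot+h)$, $h\in\mathbb T^d$, for the translation orbit of a function $f$. Directly from the definition of the norms, $\eta\mapsto\eta^\sharp$ is a bounded linear map $C^s\to C^{s-1}(\mathbb T^d;C^1)$. If $\eta\in U_R$, then $\eta^\sharp$ takes values in $U_R$, and by Lemma 1
$$P(\eta)^\sharp=P\circ\eta^\sharp.\tag{4}$$

(a) Differentiating (4) at $h=0$ gives $\partial_jP(\eta)=DP(\eta)\partial_j\eta$. Hence $\|P(\eta)\|_{H^{3/2}}\le C_R(1+\|\eta\|_{C^2})$. Since $d\le2$, we have $H^{3/2}\subset C^t$.

(b) Decreasing $s$ slightly, we may assume $s-1=k+\theta$ with $0<\theta<1$. Let $Y$ be the closed subspace of $C^{s-1}(\mathbb T^d;H^{1/2})$ consisting of orbits. By (4), (C) and Lemma 1, the map $\eta\mapsto P(\eta)^\sharp\in Y$ has the two asserted properties. It remains to show that $\|f\|_{C^t}\le C\|f^\sharp\|_Y$.

Derivatives of $f^\sharp$ are the orbits of the derivatives of $f$. So Parseval's identity gives
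$$\sum_{n\in\mathbb Z^d}|n|^{2k+1}\,|e^{in\cdot h}-1|^2\,|\hat f(n)|^2\le C|h|^{2\theta}\|f^\sharp\|_Y^2 .$$
Take $0<\theta'<\theta$ and integrate against $|h|^{-d-2\theta'}dh$ over $|h|<1$. For $n\ne0$, scaling shows that
$$\int_{|h|<1/|n|}|e^{in\cdot h}-1|^2|h|^{-d-2\theta'}dh=c\,|n|^{2\theta'},\qquad c>0.$$
Thus $\|f\|_{H^{k+\theta'+1/2}}\le C\|f^\sharp\|_Y$. Since $k+\theta+\frac12=s-\frac12>t+\frac d2$, this Sobolev space embeds in $C^t$ when $\theta'$ is close to $\theta$. ∎

## 3. The fixed point map, and Parts I and III

We have $H(\eta)=-a_{ij}(\nabla\eta)\partial_{ij}\eta$, where $a(p)$ is the Hessian of $\sqrt{1+|p|^2}$. It satisfies $(1+|p|^2)^{-3/2}I\le a(p)\le I$. Define
$$L_\eta=-\sigma a_{ij}(\nabla\eta)\partial_{ij}+g,\qquad T(\eta,\psi)=L_\eta^{-1}\big(\gamma P(\eta)-\psi\big).$$

**Lemma 4.** *Let $0<t<s-\frac32$ with $t$ a noninteger. Then $T:(U\cap C^s)\times C^t\to C^{t+2}$ is continuously differentiable. For $\eta\in U_R$, the norm $\|T(\eta,\psi)\|_{C^{t+2}}$ is bounded in terms of $R$, $\|\eta\|_{C^s}$ and $\|\psi\|_{C^t}$.*

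*Proof.* By (C), the map $\eta\mapsto a(\nabla\eta)$ is continuously differentiable from $C^s$ to $C^t$, and bounded on bounded sets. Combine this with (S), the smoothness of operator inversion, and Lemma 3(b). ∎

Since $L_\eta\eta=\sigma H(\eta)+g\eta$, for $\eta\in U\cap C^2$ and $\lambda\in\mathbb R$ we have
$$\eta=\lambda T(\eta,\psi)\iff\sigma H(\eta)+g\eta=\lambda\gamma P(\eta)-\lambda\psi.\tag{5}$$
In particular, (3) is the equation $\eta=T(\eta,\kappa\varphi)$.

**Proof of Part III.** Choose $2=s_0<s_1<\dots<s_n=k+\mu$ with steps less than $\frac12$ and with $s_1,\dots,s_n$ nonintegers. Apply Lemma 4 to $\eta=T(\eta,\kappa\varphi)$ with $(s,t)=(s_j,s_{j+1}-2)$, for $j=0,\dots,n-1$ in turn. This gives $\eta\in C^{k+\mu}$. ∎

With $k+\mu=3+\alpha$, the same iteration shows that for solutions with $\eta\in U_R$,
$$\|\eta\|_{C^{3+\alpha}}\ \text{ is bounded in terms of }R,\ |\kappa|\text{ and }\|\eta\|_{C^2}.\tag{6}$$

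From now on let $X=C^{3+\alpha}$ and $X'=C^{11/4+\alpha}$. The embedding $X\subset X'$ is compact, and by Lemma 4
$$T:(U\cap X')\times C^{1+\alpha}\to X\quad\text{is continuously differentiable.}\tag{7}$$

**Proof of Part I.** Since $P(0)=0$, we have $T(0,0)=0$ and $D_\eta T(0,0)=\gamma L_0^{-1}DP(0)$. This operator is compact on $X$ by (7). The operator $I-D_\eta T(0,0)$ is injective by Lemma 2(b), hence invertible by the Fredholm alternative.

The implicit function theorem now gives $\varepsilon,\delta>0$ such that, for $\|\psi\|_{C^{1+\alpha}}<\varepsilon$, the equation $\eta=T(\eta,\psi)$ has exactly one solution with $\|\eta\|_X<\delta$. This solution is a continuously differentiable function of $\psi$, and it is Lipschitz after shrinking $\varepsilon$. The constants do not depend on $\varphi$, because $T$ does not. Take $\psi=\kappa\varphi$. ∎

## 4. A bound on the slope controls the solution

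**Lemma 5.** *For each $R$, the solutions $(\eta,\kappa)$ with $\eta\in U_R$ form a bounded subset of $X\times\mathbb R$.*

*Proof.* All constants depend only on $R$ and the fixed data.

*Step 1: the amplitude and the curvature.* By Lemma 1, $P(\eta)$ is bounded in $H^{1/2}$, and hence in $L^4$ because $d\le2$. Multiplying (3) by $\varphi$ gives
$$\kappa\int\varphi^2=\int\big(\gamma P(\eta)-g\eta\big)\varphi-\sigma\int\frac{\nabla\eta\cdot\nabla\varphi}{\sqrt{1+|\nabla\eta|^2}},$$
so $|\kappa|\le C$. Then (3) shows that $F=H(\eta)$ satisfies $\|F\|_{L^4}\le C$.

*Step 2: $\|\nabla\eta\|_{C^\beta}\le C$ for some $\beta\in(0,\frac12)$.* If $d=1$, then $|\eta''|\le C|F|$ and we may take $\beta=\frac14$.

Let $d=2$. Each $u=\partial_j\eta$ solves the uniformly elliptic equation
$$-\operatorname{div}\big(a(\nabla\eta)\nabla u\big)=\partial_jF .$$
Testing with $u$ gives $\|\nabla u\|_{L^2}\le C$.

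Fix a center and put $E(r)=\int_{B_r}|\nabla u|^2$. For $r\le1$, take a cutoff $0\le\chi\le1$ that equals $1$ on $B_r$, is supported in $B_{2r}$, and has $|\nabla\chi|\le2/r$. Let $\bar u$ be the mean of $u$ on the annulus $B_{2r}\setminus B_r$. Testing with $\chi^2(u-\bar u)$ and using Young's inequality gives
$$E(r)\le\frac C{r^2}\int_{B_{2r}\setminus B_r}|u-\bar u|^2+C\int_{B_{2r}}F^2\le C_1\big(E(2r)-E(r)+r\big).$$
The second inequality uses Poincaré's inequality on the annulus and the bound $\int_{B_{2r}}F^2\le|B_{2r}|^{1/2}\|F\|_{L^4}^2$.

We may assume $C_1\ge3$. Put $\tau=C_1/(C_1+1)\in[\frac34,1)$. Then $E(r)\le\tau E(2r)+r$, and therefore
$$E(r)+2r\le\tau\,\big(E(2r)+4r\big).$$
Iterating gives $E(r)\le Cr^{2\beta}$, where $4^{-\beta}=\tau$, so that $0<\beta<\frac12$. Now apply (M).

*Step 3: second derivatives.* By Step 2, the coefficients of $L_\eta$ are bounded in $C^\beta$. Apply (S) to $L_\eta\eta=\gamma P(\eta)-\kappa\varphi$, then Lemma 3(a), then interpolation between $C^0$ and $C^{2+\beta}$:
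$$\|\eta\|_{C^{2+\beta}}\le C\big(1+\|P(\eta)\|_{C^\beta}\big)\le C\big(1+\|\eta\|_{C^2}\big)\le\tfrac12\|\eta\|_{C^{2+\beta}}+C .$$
Hence $\|\eta\|_{C^2}\le C$, and (6) completes the proof. ∎

## 5. Proof of Part II

Let $\mathcal C_+\subset\mathcal C$ be the component of $(0,0)$ in the set of solutions with $\kappa\ge0$. It suffices to show that $\mathcal C_+$ is not contained in $U_R\times\mathbb R$ for any $R$. Replacing $\varphi$ by $-\varphi$ gives the same statement for $\kappa\le0$.

Suppose that $\mathcal C_+\subset U_R\times\mathbb R$. By Lemma 5 there is $M$ such that $\|\eta\|_X<M$ and $\kappa<M$ on $\mathcal C_+$. Define a continuous, convex, positively homogeneous function on $X$ by
$$\rho(\eta)=\max\Big\{\frac{\|\eta\|_X}{M},\ \frac R{R-1}\max_{\mathbb T^d}\frac{-\eta}{b}\Big\},$$
and put
$$Q=\{\rho\le1\}\times[0,M],\qquad W=\{\rho<1\}\times[0,M).$$
Then $Q$ is closed and convex, $W$ is relatively open in $Q$, and $\mathcal C_+\subset W$.

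*Truncation.* The closure of $\{\rho\le1\}$ in $X'$ is compact. It lies in $U$, since $1+\eta/b\ge1/R$ on it. By (7), the map
$$\widetilde T(\eta,\kappa)=\frac{T(\eta,\kappa\varphi)}{\max\{1,\ \rho(T(\eta,\kappa\varphi))\}}$$
is therefore continuous from $Q$ to $\{\rho\le1\}$ and has precompact range in $X$. Consequently
$$Z=\{(\eta,\kappa)\in Q:\ \eta=\widetilde T(\eta,\kappa)\}$$
is compact. So is its closed subset $\mathcal S$, the set of solutions that lie in $Q$. We need two facts about $Z$.

1. $Z\cap W=\mathcal S\cap W$. Indeed, if the denominator in $\widetilde T$ exceeds $1$, then $\rho(\widetilde T)=1$.
2. The only point of $Z$ with $\kappa=0$ is $(0,0)$. Indeed, such a point satisfies $\eta=\lambda T(\eta,0)$ for some $\lambda\in(0,1]$. By (5) it is an unforced wave of speed $\lambda\gamma$, so $\eta=0$ by Lemma 2(a).

*Separation.* The component of $(0,0)$ in $\mathcal S$ lies in $\mathcal C_+$, and hence in $W$. In a compact metric space, the component of a point is the intersection of the open-and-closed sets containing it [E, Theorem 6.1.23]. Since $\mathcal S\setminus W$ is compact, a finite intersection of these sets already lies in $W$. We thus obtain a set $K$, open and closed in $\mathcal S$, with $(0,0)\in K\subset W$.

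The set $K$ is compact, and by fact 1 it is open in $Z$. So $K$ and $Z\setminus K$ are disjoint compact sets. Choose a continuous function $\omega:Q\to[0,M]$ with $\omega=M$ on $K$ and $\omega=0$ on $Z\setminus K$.

*Contradiction.* By (F), the map $(\widetilde T,\omega):Q\to Q$ has a fixed point $(\eta,\kappa)$. This point belongs to $Z$ and satisfies $\kappa=\omega(\eta,\kappa)$.

- If it lies in $K$, then $\kappa=M$, contradicting $K\subset W$.
- If it lies in $Z\setminus K$, then $\kappa=0$. By fact 2 it equals $(0,0)$, which lies in $K$, again a contradiction.

This proves Part II and completes the proof of the theorem. ∎
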